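\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{alpthm}{Theorem}
\renewcommand{\thealpthm}{\Alph{alpthm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\beta}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\ka}{\varkappa}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sech}{sech}

\title{Stability threshold and Morse index of\\ isolated equivariant chiral skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

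\begin{document}
\maketitle

\begin{abstract}
We study the equivariant skyrmion of the planar Landau--Lifshitz energy with Dzyaloshinskii--Moriya coefficient $r$, where a second parameter $\be>0$ measures the distance from the Bogomol'nyi case. For small $\be$ we prove that linear stability changes exactly once on $0<r<\infty$. The change occurs through the elliptic mode at $r=1+2\be^2\log(1/\be)+O(\be^2)$. For every $\be$, the skyrmion is unstable when $r\ge3\sqrt{1+\be^2}$. We also find the asymptotics of the Morse index in every regime where it is unbounded: an explicit logarithmic law with bounded error as $\be\to0$, and a Weyl law for large $r/\sqrt{1+\be^2}$ that is uniform in $\be$. Finally, we show that the distance from the Bogomol'nyi skyrmion is exactly of order $\be$.

\medskip\noindent
\textbf{Keywords:} skyrmion, Landau--Lifshitz energy, elliptic instability, Morse index
\end{abstract}

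\section{Introduction}

\subsection{Introduction}

A planar chiral magnet is described by a map $\bn:\R^2\to\mathbb S^2$ with $\bn-\mathbf e_3\in H^1$, whose energy is
\[
E[\bn]=\int_{\R^2}\Big[\frac12|\nabla\bn|^2+r(\bn-\mathbf e_3)\cdot\nabla\times\bn+h(1-n_3)+\frac k2(1-n_3^2)\Big]dx .
\]
We take $r>0$ and $h>|k|$. After a dilation, $h=1+\be^2$ and $k=\be^2-1$ with $\be>0$. In polar coordinates $(\rho,\psi)$, an equivariant skyrmion is a critical point of the form
\[
\bn=(-\sin\psi\sin f(\rho),\ \cos\psi\sin f(\rho),\ \cos f(\rho)),\qquad f(0)=\pi,\quad f(\infty)=0 .
\]
Its profile solves
\begin{equation}\label{ode}
\cE_r[f]:=-f''-\frac{f'}\rho+\frac{\sin f\cos f}{\rho^2}-\frac{2r\sin^2f}\rho+U'(f)=0,
\end{equation}
where $U(f)=\frac12(1-\cos f)^2+\frac{\be^2}2(1-\cos f)(3+\cos f)$.

The limit $\be=0$ is the Bogomol'nyi case \cite{DM,BRS}. There the harmonic map profile $\te=2\arctan(2r/\rho)$ solves \eqref{ode}. It is stable for $r\le1$ and unstable for $r>1$ \cite{DM,IS23}. Ibrahim and Shimizu \cite{IS} constructed a solution with $0<f<\te$ for all $r,\be>0$. They proved linear stability for $r\le\frac12$. For each $r>1$ they proved instability when $\be$ lies below an unspecified number $\be_1(r)$. For small $\be$ and every $\delta>0$ they also obtained
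\begin{equation}\label{old}
\|f-\te\|_X\le C_\delta\be^{1-\delta},\qquad\text{where}\quad
\|\vph\|_X^2=\int_0^\infty\Big(\vph'^2+\frac{\vph^2}{\rho^2}\Big)\rho\,d\rho .
\end{equation}

Calibrations have since been used to prove global minimality. Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} treated $h=0<k$, which lies outside our region. Duan \cite{Duan} treated $k=0$, and Li \cite{Li} treated the combined potential. We use the following results, stated in our normalization.

\begin{prop}[{Li \cite[Proposition 4.1 and Corollary 1.2]{Li}}]\label{PLi}
For all $r,\be>0$, equation \eqref{ode} has a solution $f$ with $f'<0$, $f(0)=\pi$ and $f(\infty)=0$, whose map $\bn$ is smooth. It satisfies $f=\pi-\alpha\rho+O(\rho^3)$ at the origin, with $\alpha>0$, and $-f'/f\to\sqrt2\be$ at infinity. If
\[
r\le r_*(\be):=\frac{2+\be^2}{2\sqrt{1+\be^2}},
\]
then the Hessian of $E$ at $\bn$ is nonnegative, and its kernel is spanned by $\partial_1\bn$ and $\partial_2\bn$.
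\end{prop}

Note that $r_*(\be)\ge\max\{1,\frac12\sqrt{1+\be^2}\}$, and that $r_*(\be)=1+O(\be^4)$ as $\be\to0$. Lemma \ref{Lcomp} below shows that the profiles of \cite{IS} and \cite{Li} coincide. We denote this profile by $f=f_{r,\be}$. Our aim is to determine where its stability ends and how many unstable directions it has beyond that point.

\subsection{Main results}

The first theorem replaces \eqref{old} by the optimal estimate.

\begin{alpthm}[Difference estimate]\label{TA}
Let $I\subset(0,\infty)$ be compact. There are $\be_0,\sigma,C>0$ such that, for $r\in I$ and $0<\be<\be_0$,
\[
C^{-1}\be\le\|f_{r,\be}-\te\|_X\le C\be .
\]
Moreover, uniformly for $0<\rho\le r/\be$,
\begin{equation}\label{pointwise}
\te-f_{r,\be}=\frac{\be^2\rho\,(\rho^2+4)}{r(\rho^2+4r^2)}\Big(1+O\big(\be^\sigma(1+\rho)^\sigma\big)\Big).
\end{equation}
\end{alpthm}

Let $\cH$ be the Hessian of $E$ at the skyrmion, acting on all $H^1$ tangent fields. Let $\ind(r,\be)$ be its Morse index, that is, the largest dimension of a subspace on which $\cH$ is negative definite. We call the skyrmion \emph{stable} if $\cH\ge0$ and \emph{unstable} otherwise.

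\begin{alpthm}[Stability]\label{TB}
The following statements hold.
\begin{itemize}
\item[(i)] (Exact threshold) There is $\be_0>0$ such that for each $0<\be<\be_0$ there is a number
\[
r_c(\be)=1+2\be^2\log\frac1\be+O(\be^2)
\]
with the following properties. The skyrmion is stable for all $0<r\le r_c$ and unstable for all $r>r_c$. For $r<r_c$ the kernel of $\cH$ consists of the translations. At $r=r_c$ it gains exactly two dimensions, both in the second Fourier mode.
\item[(ii)] (Instability for all $\be$) For every $\be>0$, the skyrmion is unstable if $r\ge3\sqrt{1+\be^2}$.
\end{itemize}
\end{alpthm}

\begin{alpthm}[Morse index]\label{TC}
Put $R=r/\sqrt{1+\be^2}$.
\begin{itemize}
\item[(i)] (Logarithmic law) As $\be\to0$, uniformly for bounded $r$,
\[
\ind(r,\be)=\frac2\pi\log\frac1\be\ \sum_{n\ge2}\sqrt{\big(8r^2(n-1)-(n+1)^2\big)_+}+O(1).
\]
\item[(ii)] (Weyl law) As $R\to\infty$, uniformly for $0<\be<\infty$,
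\[
\ind(r,\be)=\Big(1+O\big(R^{-1/2}\log R\big)\Big)\,\frac{r^2}{2\pi}\int_{\R^2}(1-n_3^2)\,dx .
\]
\item[(iii)] The index is bounded on every set of parameters on which $R$ and $1/\be$ are bounded.
\end{itemize}
\end{alpthm}

\begin{remark}
The sum in Theorem \ref{TC}(i) is finite, and it is positive exactly when $r>1$. For $1<r^2\le25/24$ only $n=3$ contributes, and the index is $\frac8\pi\sqrt{r^2-1}\,\log\frac1\be+O(1)$. Thus the mode $n=2$ destroys stability, while the mode $n=3$ is the first to make the index diverge.
\end{remark}

\begin{remark}
For $\be\ge\be_0$ we do not prove that the stable values of $r$ form an interval. Proposition \ref{PLi} and Theorem \ref{TB}(ii) confine every change of stability to $\frac12\le R\le3$.
\end{remark}

\subsection{Difficulty and idea of the proof}

\subsubsection*{Difference estimate}
The perturbation from $\be=0$ is singular, because $f$ stops following $\te$ at $\rho\sim1/\be$. We therefore seek pointwise bounds. A comparison principle and an explicit barrier control the logarithm of $\tan(\te/2)/\tan(f/2)$ up to that radius. Its first-order term can then be computed exactly.

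\subsubsection*{Stability}
We use the Fourier splitting of Li and Melcher \cite{LM}, and write each mode as a combination of two squares with weights $1+g$ and $1-g$. This is the second-order form of the calibration identities in \cite{DMSS,Duan,Li}, where the key inequality is $|g|\le1$. That inequality fails near $r_c$, since $1+g$ is negative in the core. However, the second square forces a competitor to be close to an antiholomorphic deformation. For $n=2$, such a deformation collects a positive contribution of order $\be^2$ from each of the $\log(1/\be)$ scales of the tail, and this balance determines $r_c$. To exclude a return to stability, we use the zero mode at $r_c$ as a test function for larger $r$.

\subsubsection*{Morse index}
For $1\ll\rho\ll1/\be$, each mode has an inverse-square potential. Its destabilizing role at $\be=0$ goes back to \cite{IS23}. When such a potential is supercritical, it produces a logarithmic number of bound states, as in the Efimov effect \cite{Ef,KS}. For large $R$ we use Dirichlet--Neumann bracketing on intervals adapted to the profile.

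\subsubsection*{Comparison with the related results}
The calibration of \cite{Duan,Li} is a pointwise lower bound precisely when $f'(0)^2\ge h$. Near $r=1$, expansion \eqref{expansion} below turns this condition into $r\le1+\frac12\be^2+O(\be^3)$. Hence $r_c-1$ exceeds the range of that method by a logarithmic factor. Elliptic instability is well known from numerical and formal studies; see \cite{BH,BS}.

\subsection{Notations and organization of the paper}

We write $t=\log(\rho/2r)$ and
\begin{gather*}
s=\sin f,\qquad c=\cos f,\qquad p=-f',\qquad q=\frac s\rho,\qquad P=\rho p,\qquad \mu=\frac pq,\qquad w=r\rho s,\\
m=1-c+\be^2(1+c),\qquad v=p-q,\qquad W=U(f)-\frac{v^2}2,\qquad g=\frac{p^2+q^2-2U}{2pq}.
\end{gather*}
Thus $U'(f)=sm$ and $W=pq(1-g)$. We define $\om$ by
\[
\tan(f/2)=e^{-t-\om},
\]
so that $\om=0$ corresponds to $\te$, and $\mu=1+\om_t$. We also put
\[
L=\log\frac1\be,\qquad z=\be\sqrt{1+e^{2t}},\qquad \ka=\frac{e^{2t}}{1+e^{2t}} .
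\]
When $f$ is used as the independent variable, a dot denotes $d/df$. A tilde marks the quantities of a second profile $\tilde f$.

Section \ref{S2} contains estimates valid for all parameters. Theorems \ref{TA}, \ref{TB} and \ref{TC} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively. The Appendix contains a linear estimate.

\section{Shape analysis}\label{S2}

Let $f$ be the profile of Proposition \ref{PLi}. Equation \eqref{ode} gives
\begin{equation}\label{system}
p_t=-p-cq+2rs^2-\rho sm,\qquad q_t=-q-cp,\qquad v_t=-(1-c)v+\rho s(2rq-m).
\end{equation}

\subsection{Sign properties}

\begin{lem}\label{Lsign}
For all $r,\be>0$ we have $v>0$, $\om>0$, $W_t<0$ and $W>0$. In particular $\mu>1$, $f<\te$ and $g<1$.
\end{lem}

\begin{proof}
Put $K=2rq-m$ and $y=v\exp(-\int_t^\infty(1-c)\,dt')$. Then $y\to0$ as $t\to\pm\infty$, and $y_t$ is a positive multiple of $K$. Suppose $v\le0$ somewhere. Then $y$ has a nonpositive minimum, at which $0<p\le q$, $K=0$ and $K_t\ge0$. The expression
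\[
K_t=-2r(q+cp)+(1-\be^2)\rho sp
\]
is affine in $p$. It equals $-2rq$ at $p=0$. Since $K=0$, it equals $-2\be^2(1+c)$ at $p=q$. Hence $K_t<0$, a contradiction.

So $v>0$ and $\om_t>0$. Positivity of $y$ near the origin forces $K|_{\rho=0}=2r\alpha-2\ge0$. Therefore $\om>\om(-\infty)=\log(r\alpha)\ge0$.

Next, the function $y=r(1+c)-v$ vanishes at $t=-\infty$ and satisfies
\[
y_t+(1-c+w)y=rw(1+c)+\rho sm>0 .
\]
Thus $v<r(1+c)$, and \eqref{system} yields
\[
W_t=(1-c)\,v\,\big(v-2r(1+c)\big)-s^2m<0 .
\]
Since $W\to0$ at infinity, $W>0$.
\end{proof}

\subsection{Comparison principle}

\begin{lem}\label{Lcomp}
Let $\tilde f\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfy $\tilde f(0)=\pi$, $0<\tilde f<\pi$ on $(0,\infty)$, and $\tilde f,\tilde f'\to0$ at infinity. If $\cE_r[\tilde f]\le0$, then $\tilde f\le f$. If $\cE_r[\tilde f]\ge0$, then $\tilde f\ge f$.
\end{lem}

\begin{proof}
Set $Y=f^{-1}\circ\tilde f$, $d=Y-\rho$ and $\Delta=\tilde v-v(Y)$. In the following system, $s,c,p,v'$ and $W'$ are evaluated at $Y(\rho)$. From $Y'=\tilde p/p$ and \eqref{system} we obtain
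\[
d'=\frac1p\Big(\Delta+\frac{s}{\rho Y}\,d\Big),\qquad
\Delta'=-\Big(\frac{1-c}\rho+\frac{v'}p\Big)\Delta-\frac{W'}{\rho p}\,d+\cE_r[\tilde f].
\]
Both off-diagonal coefficients are positive by Lemma \ref{Lsign}.

Assume $\cE_r[\tilde f]\le0$, and suppose that $d<0$ on a maximal interval $(\rho_0,\rho_1)$. If $\rho_0>0$, then $d'(\rho_0)\le0$ gives $\Delta(\rho_0)\le0$. If $\rho_0=0$, then $\Delta(0+)=0$, and the integrating factor of the second equation is bounded at $0$. In both cases the second equation gives $\Delta<0$ on $(\rho_0,\rho_1)$. Hence $d'<0$ there, and so $\rho_1=\infty$.

At infinity, $v'/p\to-\sqrt2\be$. Thus $\Delta$ is negative and eventually decreasing, which contradicts $\Delta\to0$. Therefore $d\ge0$, that is, $\tilde f\le f$. The other case follows by reversing all signs.
\end{proof}

\subsection{Energy bounds}

For a decreasing profile, the energy divided by $2\pi$ is
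\[
\tilde E[f]=2+\int_0^\infty\Big(\frac{v^2}2+U\Big)\rho\,d\rho-2r\int_0^\pi\rho s^2\,df .
\]
Put $D_1=\int_\R P^2dt$, $D_2=\int_\R s^2dt$ and $V=\int_0^\infty U\rho\,d\rho$.

\begin{lem}\label{Lenergy}
For all $r,\be>0$, with an absolute constant $C$,
\begin{gather}
V=\int_0^\pi ws\,df,\qquad \tilde E[f]=\tfrac12(D_1+D_2)-V\le3.5-1.4R^2,\label{virial}\\
D_1\le\pi\sqrt{2V+\tfrac12},\qquad D_2\le2,\qquad V\le8R^2,\label{Dbounds}\\
\be\rho f\le CR,\qquad w\le r\rho f\le CR^2.\label{wbound}
\end{gather}
\end{lem}

\begin{proof}
\textit{Step 1.} The function $F=P^2-s^2$ vanishes at $f=0$ and $f=\pi$, and $\dot F=2\rho^2U'-4r\rho s^2$. Since $V=\frac12\int\rho^2U'df$, the two identities in \eqref{virial} follow.

As $\rho$ is a decreasing function of $f$, we have $\int(\frac\pi2-f)\rho s^2df\ge0$. Hence
\[
\int_0^\pi F\,df=\int_0^\pi\Big(\frac\pi2-f\Big)\dot F\,df\le2\pi V .
\]
The Schwarz inequality now bounds $D_1=\int\sqrt{s^2+F}\,df$ as claimed. Also $D_2=\int s\mu^{-1}df\le2$.

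From $m\ge\frac12(1+\be^2)s^2$ we get $V^2\le2r^2V\int s^3m^{-1}df\le8R^2V$. By monotonicity, $\frac12\rho^2\be^2(1-c)\le\frac12\rho^2U\le V$. This proves the first bound in \eqref{wbound}, and the second when $\be\ge1$. For $\be\le1$ use $f<\te\le4r/\rho$.

\textit{Step 2.} We show that $f$ minimizes $\tilde E$ among decreasing profiles. Regard $v$ and $W$ as functions on $[0,\pi]$. The last equation in \eqref{system} then reads
\[
2rs^2-v+\frac{d(vs)}{df}=\rho\dot W .
\]
Let $\tilde f$ be a competitor with inverse $\tilde\rho$. We insert $\frac12\tilde v^2+U(\tilde f)\ge v(\tilde f)\tilde v+W(\tilde f)$ into $\tilde E[\tilde f]$ and integrate by parts. Since $\dot W>0$, this gives
\[
\tilde E[\tilde f]\ge2+\frac12\int_0^\pi\dot W(\tilde\rho^2-2\rho\tilde\rho)\,df\ge2-\frac12\int_0^\pi\dot W\rho^2df=\tilde E[f].
\]
Choose $\tilde f=(\pi-\rho/\lambda)_+$. Using $U\le(1+\be^2)(1-c+\frac12s^2)$ and $\int_0^\pi x^{-1}\sin^2x\,dx\le2$, we find
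\[
\tilde E[f]\le\frac{\pi^2}4+1-\frac{\pi^2}2r\lambda+\Big(\frac{5\pi^2}8-2\Big)(1+\be^2)\lambda^2 .
\]
The minimum over $\lambda$ is $\frac{\pi^2}4+1-\frac{\pi^4}{10\pi^2-32}R^2\le3.5-1.4R^2$.
\end{proof}

\section{Difference estimate}\label{S3}

In terms of $\om$ we have $c=\tanh(t+\om)$, $s=\sech(t+\om)$ and
\begin{equation}\label{formulas}
\begin{gathered}
w=2r^2(1+c)e^{-\om},\qquad \rho^2m=4r^2(1+c)(e^{-2\om}+\be^2e^{2t}),\\
2U/q^2=4r^2\big((1+\be^2)e^{-2\om}+2\be^2e^{2t}\big).
\end{gathered}
\end{equation}
For any profile, $-\rho^2s^{-1}\cE_r[f]$ equals
\begin{equation}\label{omeq}
\cF_r[\om]:=-\om_{tt}+c\,\om_t(2+\om_t)+4r^2(1+c)\big(e^{-\om}-e^{-2\om}-\be^2e^{2t}\big).
\end{equation}
Its linearization at $\om=\be=0$ is
\[
\cL=-\partial_t^2+2\tanh t\,\partial_t+8r^2\ka .
\]

\begin{lem}\label{Lbarrier}
Let $A=\max\{1,r^{-2}\}$. If $8A\be^2\le1$, then $0<\om\le A\be^2(\rho^2+4)$ on $\R$.
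\end{lem}

\begin{proof}
Let $\tilde\om=y+y_0$, where $y=A\be^2\rho^2$ and $y_0=4A\be^2\le\frac12$. Then $y(1-\tilde c)=r^2y_0(1+\tilde c)e^{-2\tilde\om}$. Therefore
\begin{align*}
\frac{\cF_r[\tilde\om]}{1+\tilde c}
&=2y^2-\frac yA+r^2e^{-2\tilde\om}\big[4(e^{\tilde\om}-1)-y_0(4+2y)\big]\\
&\ge y\Big[2y-\frac1A+(4-2y_0)e^{-2y_0}r^2e^{-2y}\Big]
\ge\frac yA\big(2y-1+e^{-2y}\big)\ge0 .
\end{align*}
Lemma \ref{Lcomp} gives $\tilde f\le f$, that is, $\om\le\tilde\om$.
\end{proof}

\begin{lem}\label{Lexp}
Let $r\in I$ and let $\be$ be small. Then $\mu\le C(1+z)$ on $\R$. On $\{z\le1\}$ we have $\om=O(z^2)$, $\om_t=O(\ka z^2)$ and
\begin{equation}\label{expansion}
\om=\be^2(e^{2t}+r^{-2})+O(z^\gamma),\qquad \om_t=2\be^2e^{2t}+O(z^\gamma).
\end{equation}
Here $\gamma\in(2,3]$ depends only on $I$, and $\gamma=3$ if $I\subset[1,\infty)$.
\end{lem}

\begin{proof}
The inequality $W>0$ means $(\mu-1)^2<2U/q^2$, so \eqref{formulas} bounds $\mu$. Lemma \ref{Lbarrier} gives $\om=O(z^2)$. On $\{z\le1\}$ we therefore have $\om_{tt}=c(1+\mu)\om_t+O(\ka z^2)$, and Lemma \ref{Llin}(i) gives $\om_t=O(\ka z^2)$.

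Since $c=\tanh t+O(\ka z^2)$, the equation $\cF_r[\om]=0$ becomes
\[
\cL\om=8r^2\ka\be^2e^{2t}+O(\ka z^4).
\]
A direct computation shows that $\cL(e^{2t}+r^{-2})=8r^2\ka e^{2t}$. Choose $\gamma$ with $\gamma(\gamma-2)<8\min_Ir^2$ and apply Lemma \ref{Llin}(ii) to $\om-\be^2(e^{2t}+r^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
On $\{z\le1\}$ we have
\[
\te-f=\int_0^\om\sech(t+x)\,dx=\om\sin\te\,(1+O(z^2)).
\]
Together with \eqref{expansion}, this is \eqref{pointwise} with $\sigma=\gamma-2$. For a small fixed $z_0$, it gives $\te-f\ge C^{-1}\be$ on $\{z_0/2\le z\le z_0\}$. Since $\|\vph\|_X^2=\int(\vph_t^2+\vph^2)dt$, the lower bound follows.

On $\{z\le1\}$, both $\te-f$ and $(\te-f)_t=\mu s-\sin\te$ are $O(z^2\sech t)$. The square of this bound has integral $O(\be^2)$. On $\{z\ge1\}$, the functions $f$, $\te$ and $\te_t$ are $O(e^{-t})$, so they also contribute $O(\be^2)$. Finally, $f\le C\be$ and $P=\mu s\le C\be$ there, whence
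\begin{equation}\label{tail}
\int_{z\ge1}f_t^2\,dt=\int_{z\ge1}P\,df\le C\be^2 .
\end{equation}
This proves the upper bound.
\end{proof}

\section{Stability}\label{S4}

\subsection{Reduction}

By the Fourier splitting of \cite{LM} and \cite[Section 4.1]{IS}, the Hessian is, up to positive factors, the direct sum of one copy of $\cH_0$ and two copies of each $\cH_n$, $n\ge1$. Here, for $\phi=(a,b)$,
\[
\cH_n[\phi]=\int_\R\big(|\phi_t|^2+\phi\cdot\sG_n\phi\big)dt,\qquad
\sG_n=\begin{pmatrix}n^2+G_1&-2n(w-c)\\-2n(w-c)&n^2+G_2\end{pmatrix},
\]
\begin{equation}\label{G}
\begin{aligned}
G_1&=c^2-\mu^2s^2+2w(\mu-c)+c\rho^2m,\\
G_2&=c^2-s^2-4wc+(1-\be^2)r^{-2}w^2+c\rho^2m .
\end{aligned}
\end{equation}
Smooth tangent fields compactly supported in $\R^2\setminus\{0\}$ are dense among the $H^1$ tangent fields. We therefore prove inequalities for $\phi\in C_0^\infty(\R)^2$ and extend them by density. Let $N_n$ denote the index of $\cH_n$.

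Write $a=q\zeta$ and $b=p\eta$, and put
\[
\Theta=2n\eta\zeta-\eta^2-\zeta^2,\qquad
S_\pm=\big(q(n\zeta-\eta)\pm p\eta_t,\ p(n\eta-\zeta)\pm q\zeta_t\big).
\]

\begin{lem}\label{Lsquares}
For every $n\ge0$,
\begin{equation}\label{squares}
\cH_n=\frac12\int_\R\big[(1+g)|S_+|^2+(1-g)|S_-|^2\big]dt=\int_\R\big(|S_+|^2+W_t\Theta\big)dt .
\end{equation}
The forms $\cH_0$ and $\cH_1$ are nonnegative and contribute only the translations to the kernel. Moreover, $N_n=0$ for $n>2\sup w+1$. In particular,
\[
\ind(r,\be)=2\sum_{n\ge2}N_n .
\]
\end{lem}

\begin{proof}
Differentiating \eqref{system} shows that the translation mode $(q,p)$ solves $\phi_{tt}=\sG_1\phi$. Hence
\[
\cH_n=\int\big[p^2\eta_t^2+q^2\zeta_t^2+(n^2-1)(p^2\eta^2+q^2\zeta^2)-2pq(w-c)\Theta\big]dt .
\]
The function $T=p^2+q^2-2U$ satisfies $T_t=4pq(w-c)-2(p^2+q^2)$. Integration by parts gives
\begin{equation}\label{Tform}
\cH_n=\int\Big[p^2\big(\eta_t^2+(n\eta-\zeta)^2\big)+q^2\big(\zeta_t^2+(n\zeta-\eta)^2\big)+\frac12T\Theta_t\Big]dt .
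\end{equation}
The first two terms add up to $|S_\pm|^2\mp pq\Theta_t$, and $T=2gpq=2pq-2W$. This proves \eqref{squares}.

For $n=0$ we have $\Theta=-\eta^2-\zeta^2$, and for $n=1$ we have $\Theta=-(\eta-\zeta)^2$. Since $W_t<0$, both forms are nonnegative. The first has no kernel, and the second vanishes only when $\eta=\zeta$ is constant. The claim on large $n$ follows from
\[
\cH_n-\cH_1=(n-1)\int\big[(n+1)|\phi|^2-4(w-c)ab\big]dt. \qedhere
\]
\end{proof}

We will use two elliptic test functions. Taking $n=2$, $\eta=\rho$, and $\zeta=\rho$ or $\zeta=2\rho$ in \eqref{Tform}, we get
\begin{equation}\label{tests}
\cH_2[(s,P)]=4(D_1+D_2-V),\qquad \cH_2[(2s,P)]=D_1+13D_2+6\tilde E[f].
\end{equation}
Both functions decay exponentially as $t\to\pm\infty$ and correspond to $H^1$ fields.

For $r\in I$, bounded $n$ and small $\be$, Lemma \ref{Lexp} and \eqref{formulas} give
\begin{equation}\label{Gapprox}
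\sG_n=\sG_n^0+O(z^2)\quad(z\le1),\qquad \sG_n=8r^2z^2\,\mathrm{Id}+O(z)\quad(z\ge1),
\end{equation}
where the matrix of the Bogomol'nyi case is
\begin{equation}\label{G0}
\sG_n^0=(n^2+\cos2\te+8r^2\ka)\,\mathrm{Id}-2n(4r^2\ka-\cos\te)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}

\subsection{Instability for all values of $\be$}

\begin{proof}[Proof of Theorem \ref{TB}(ii)]
If $R\ge3$, then $y:=-\tilde E[f]\ge9$ by \eqref{virial}. Since $2V=D_1+D_2+2y$, \eqref{Dbounds} gives $D_1^2\le\pi^2(D_1+2y+\frac52)$. Hence $D_1\le\pi^2+\pi(2y+\frac52)^{1/2}$. By \eqref{tests},
\[
\cH_2[(2s,P)]\le\pi^2+\pi\sqrt{2y+\tfrac52}+26-6y .
\]
The right-hand side is less than $-3$ at $y=9$, and it is decreasing for $y\ge9$.
\end{proof}

\subsection{The regime of small values of $\be$}

We now prove Theorem \ref{TB}(i). Proposition \ref{PLi} covers $r\le1$, and Theorem \ref{TB}(ii) covers $r\ge4$ when $\be$ is small. So let $1\le r\le4$.

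\medskip\noindent\textit{Step 1. Upper bound.}
Lemma \ref{Lexp} and \eqref{tail} give $D_1+D_2=4+\int s^2\om_t^2\,dt=4+O(\be^2)$. By \eqref{virial} and \eqref{formulas},
\[
V=4r^2-2r^2\int_\R(1+c)\mu s^2(1-e^{-\om})\,dt .
\]
The set $\{z\ge1\}$ contributes $O(\be^2)$ to the integral, because $f=O(\be)$ there. On $\{z\le1\}$ the integrand is $8\be^2\ka^3+O((\be^2+z^3)\sech^2t)$. So the integral equals $8\be^2L+O(\be^2)$, and
\begin{equation}\label{upper}
\cH_2[(s,P)]=16\big(1-r^2+4r^2\be^2L\big)+O(\be^2).
\end{equation}
This is negative when $r^2\ge1+4\be^2L+C\be^2$. It remains to consider
\begin{equation}\label{window}
1\le r^2\le1+5\be^2L .
\end{equation}

\medskip\noindent\textit{Step 2. Localization.}
We have $2\mu(1+g)=(1+\mu)^2-2U/q^2$. Hence \eqref{formulas} and \eqref{expansion} give
\begin{equation}\label{gexp}
1+g=2(1-r^2)+4z^2+O(\be^2+z^3)\qquad(z\le1).
\end{equation}
Write $\eta=\xi_1+\xi_2$ and $\zeta=\xi_1-\xi_2$, and define
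\[
X_\pm=q\,\big((n-1)\xi_1\pm\partial_t\xi_1,\ (n+1)\xi_2\mp\partial_t\xi_2\big).
\]
If $p$ is replaced by $q$ in $S_\pm$, then $\frac12|S_\pm|^2$ becomes $|X_\pm|^2$. Since $\mu=1+O(z^2)$, we obtain, uniformly in $n$,
\[
2^{-1/2}|S_\pm|=|X_\pm|+O(z^2)(|X_+|+|X_-|)\qquad(z\le1).
\]
Also $|1+g|\le Cz$ by \eqref{window} and \eqref{gexp}. We may thus fix a small absolute constant $z_0$ with the following property. On $J=\{z\le z_0\}$, the first density in \eqref{squares} is at least $\Gamma|X_+|^2+|X_-|^2$, where
\[
\Gamma=2(1-r^2)+4z^2-C(\be^2+z^3)\ge3z^2-C\be^2L .
\]

We claim that $g>-1$ outside $J$. As in \cite{Duan}, consider $y=p+q-\sqrt{2U}$, which has the sign of $1+g$. It satisfies
\[
y_t=\Big(\frac{\rho U'}{\sqrt{2U}}-1-c\Big)y+\frac{s^2}{\sqrt{2U}}\Big[2r\sqrt{2U}-m-\frac{2U}{1-c}\Big].
\]
Since $2\sqrt{2U}\le1-c+\frac{2U}{1-c}$, the last bracket is at most
\[
(r-1)\big(2(1-c)+\be^2(3+c)\big)-\be^2(1+c).
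\]
Outside $J$ we have $1-c=O(\be^2)$, so this is negative for small $\be$. The coefficient of $y$ is positive for large $t$. If $y\le0$ at some point outside $J$, then $y$ is negative afterwards and eventually decreasing. This contradicts $y\to0$ and proves the claim.

Combining the claim with $g<1$, we conclude that
\begin{equation}\label{local}
\cH_n\ge\int_J\Gamma|X_+|^2dt+\cN^2,\qquad \cN:=\|X_-\| .
\end{equation}
In the rest of this section, $\|\cdot\|$ is the norm of $L^2(J,dt)$, and $J'$ is the last subinterval of $J$ of length one.

\medskip\noindent\textit{Step 3. Lower bounds.}
On $J$, the function $q$ is comparable to $(1+e^{2t})^{-1}$. Let $X_-^1,X_-^2$ be the components of $X_-$. For any $t_1$,
\begin{align}
\xi_2(t)&=\int_{-\infty}^te^{(n+1)(t'-t)}\frac{X_-^2}q\,dt',\notag\\
\xi_1(t)&=e^{(n-1)(t-t_1)}\xi_1(t_1)+\int_t^{t_1}e^{(n-1)(t-t')}\frac{X_-^1}q\,dt' .\label{xi1}
\end{align}
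Young's inequality gives $(n+1)\|q\xi_2\|\le C\cN$. We will also use $X_++X_-=2q((n-1)\xi_1,(n+1)\xi_2)$.

Let $n\ge3$. For $t\le t'$ in $J$,
\[
e^{(n-1)(t-t')}\frac{q(t)}{q(t')}\le Ce^{(n-3)(t-t')}\frac{\ka(t)}{\ka(t')} .
\]
This kernel is bounded, and its integral in either variable is at most $CL/n$. Apply Schur's test to \eqref{xi1} on $J\setminus J'$ and average over $t_1\in J'$. The result is
\[
\|X_+\|\le CL\big(\cN+\|X_+\|_{L^2(J')}\big).
\]
Now $\Gamma\ge C^{-1}$ on $J'$, $\Gamma\ge-C\be^2L$ on $J$, and $\be^2L^3\to0$. So \eqref{local} gives
\[
\cH_n\ge C^{-1}L^{-2}\big(\|X_+\|^2+\cN^2\big)\qquad(n\ge3).
\]
A kernel element vanishes on $J$ and solves a linear ODE, so it is zero. Thus all modes $n\ge3$ are positive throughout \eqref{window}.

Let $n=2$. Take $t_1=0$ in \eqref{xi1} and put $\chi=\xi_1(0)/2r$. For $t'$ between $0$ and $t$, we have $e^{t-t'}q(t)/q(t')\le Ce^{-|t-t'|}$. Hence
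\begin{equation}\label{close}
\|q\xi_1-\chi s\|+\|q\xi_2\|+\|X_+-(2\chi s,0)\|\le C\cN .
\end{equation}
From $s=(1+O(z^2))\sech t$ we compute
\[
\int_J\Gamma s^2dt=4(1-r^2)+16\be^2L+O(\be^2),\qquad \|\Gamma s\|\le C\be .
\]
Insert \eqref{close} into \eqref{local}. The cross term is at most $C\be|\chi|\cN$ in absolute value, and the remaining term is at least $-C\be^2L\cN^2$. Therefore
\begin{equation}\label{lower}
\cH_2\ge16\chi^2\big(1-r^2+4\be^2L-C\be^2\big)+\tfrac12\cN^2 .
\end{equation}

\medskip\noindent\textit{Step 4. Dependence on $r$.}
Let $r<\tilde r$ both satisfy \eqref{window}, and put $\delta=\log(\tilde r/r)$. We regard each of the two profiles as a function of its own variable $t$. We claim that
\begin{equation}\label{lip}
\tilde\sG_2-\sG_2=8(\tilde r^2-r^2)\ka\begin{pmatrix}1&-2\\-2&1\end{pmatrix}+O(\delta z^2)\qquad\text{on }\R .
\end{equation}

First, by \eqref{formulas},
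\[
\frac m{2rq}=e^{-\om}+\be^2e^{2t+\om}\ge\max\{e^{-\om},2\be e^t\}\ge\frac35 .
\]
Indeed, if $2\be e^t\le\frac35$, then $\om\le\frac12$ by Lemma \ref{Lbarrier}. With $\lambda=e^{6\delta}$, it follows that
\begin{align*}
\lambda^2\cE_{\tilde r}[f(\cdot/\lambda)](\lambda\rho)&=s\big[(\lambda^2-1)m-2(\lambda\tilde r-r)q\big]\\
&\ge2rqs\big[\tfrac35(e^{12\delta}-1)-(e^{7\delta}-1)\big]\ge0 .
\end{align*}
Also $\cE_{\tilde r}[f]\le0$. By Lemma \ref{Lcomp}, $f(\rho)\le\tilde f(\rho)\le f(\rho/\lambda)$. Since $\mu\le C(1+z)$, the difference $\vph=\tilde\om-\om$ satisfies $|\vph|\le C\delta(1+z)$.

Subtracting the two equations \eqref{omeq} gives $|\vph_{tt}|\le C(1+z)|\vph_t|+C\delta(1+z)^2$. Apply the mean value theorem and Gronwall's inequality on intervals of length $(1+z)^{-1}$. This yields $|\vph_t|\le C\delta(1+z)^2$.

On $\{z\le1\}$, the same subtraction and Lemma \ref{Lexp} give
\[
|\cL\vph|\le C\ka z^2(|\vph|+|\vph_t|+\delta)\le C\delta\ka z^2 .
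\]
By Lemma \ref{Llin}(ii), $|\vph|+|\vph_t|\le C\delta z^2$ there.

Finally, use \eqref{formulas} and \eqref{G} to view $\sG_2$ as a function of $(\om,\om_t,r)$ at fixed $t$ and $\be$. For $z\le1$, its three partial derivatives are $O(1)$, $O(1)$ and $\partial_r\sG_2^0+O(z^2)$. For $z\ge1$, they are $O(z)$, $O(1)$ and $O(z^2)$. In view of \eqref{G0}, this proves \eqref{lip}.

\medskip\noindent\textit{Step 5. Conclusion.}
Let $\Lambda(r)$ be the bottom of the spectrum of $-\partial_t^2+\sG_2$ on $L^2(\R)^2$. We have $\sG_2\ge z^2-C$, and the limit of $\sG_2$ at $t=-\infty$ has eigenvalues $1$ and $9$. So the spectrum below $1$ is discrete. By \eqref{lip}, $\Lambda$ is continuous on \eqref{window}.

By \eqref{close}, an eigenfunction with $\chi=\cN=0$ vanishes on $J$, and hence everywhere. So \eqref{lower} gives $\Lambda>0$ for $r^2<1+4\be^2L-C\be^2$. In view of \eqref{upper}, $\Lambda$ has a smallest zero $r_c$ in \eqref{window}, and
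\[
r_c^2=1+4\be^2L+O(\be^2).
\]
Every nonzero kernel element $\phi$ at $r_c$ has $\chi\ne0$, by \eqref{lower}. Thus the kernel of $\cH_2$ is one-dimensional.

Normalize $\chi=1$. Then $\cN=O(\be)$, and \eqref{close} gives $\|\phi-(s,P)\|=O(\be)$. In particular, $\|\phi\|_{L^2(J')}=O(\be)$. Fix $z_1$ such that $\sG_2\ge z^2$ for $z\ge z_1$. The interval $J'\cup\{z_0\le z\le z_1\}$ has bounded length, and the equation $\phi_{tt}=\sG_2\phi$ has bounded coefficients on it. Hence $|\phi|+|\phi_t|=O(\be)$ there. Testing the equation with $\phi$ on $\{z\ge z_1\}$ then gives $\int_{z\ge z_1}z^2|\phi|^2dt=O(\be^2)$. Altogether, as $\be\to0$,
\[
\int_\R z^2|\phi|^2dt\to0,\qquad \phi\to(\sech t,\sech t)\quad\text{in }L^2(\R)^2 .
\]

Now use $\phi$ as a test function at any $\tilde r>r_c$ satisfying \eqref{window}. Since $\int\ka\sech^2t\,dt=1$, \eqref{lip} gives
\[
\tilde\cH_2[\phi]=(\tilde r^2-r_c^2)\big(-16+o(1)\big)<0,
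\]
where $o(1)$ is uniform in $\tilde r$. Together with Steps 1 and 3 and Lemma \ref{Lsquares}, this proves Theorem \ref{TB}(i).\qed

\section{Morse index}\label{S5}

\subsection{The regime of small values of $\be$}

\begin{proof}[Proof of Theorem \ref{TC}(i)]
For $r\le1$ the index vanishes by Proposition \ref{PLi}. So does the sum, because $(n+1)^2-8(n-1)=(n-3)^2$. Let $r\ge1$ be bounded. Since $w\le4r^2$, only boundedly many modes contribute. Fix one with $n\ge2$.

By \eqref{G0}, the limit of $\sG_n^0$ at $t=-\infty$ has eigenvalues $(n\pm1)^2$. Its limit $\sG_n^\infty$ at $t=+\infty$ has eigenvalues
\[
(n+1)^2-8r^2(n-1)\qquad\text{and}\qquad(n-1)^2+8r^2(n+1).
\]
Put $\nu=(8r^2(n-1)-(n+1)^2)_+^{1/2}$. By \eqref{Gapprox}, we can fix $t_0$, independent of $\be$, with two properties. First, $\sG_n\ge0$ outside $[-t_0,L+t_0]$. Second,
\[
|\sG_n-\sG_n^\infty|\le\eps(t):=C\big(e^{-2t}+e^{2(t-L)}\big)\le\tfrac12\qquad\text{on }J_0=[t_0,L-t_0].
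\]

Imposing $\phi=0$ at the four points $\pm t_0$ and $L\pm t_0$ changes the index by at most $8$. The two half-lines then contribute nothing. The two intervals of length $2t_0$ contribute $O(1)$, since $\sG_n$ is bounded on them.

For $\phi\in H_0^1(J_0)$ we have $\int e^{\mp2t}|\phi|^2=\pm\int e^{\mp2t}\phi\cdot\phi_t$. Hence $\int\eps|\phi|^2\le\int\eps|\phi_t|^2$. So on $J_0$ the form $\cH_n$ lies between the two forms
\[
\int_{J_0}\big[(1\pm\eps)|\phi_t|^2+\phi\cdot\sG_n^\infty\phi\big]dt .
\]
These decouple in the eigenbasis of $\sG_n^\infty$, and they are nonnegative if $\nu=0$. If $\nu>0$, Sturm's theorem shows that their index is the number of interior zeros of the solution of
\[
\big((1\pm\eps)y_t\big)_t+\nu^2y=0,\qquad y(t_0)=0,\quad y_t(t_0)=1 .
\]
Define the Pr\"ufer angle by $\tan\vartheta=\nu y/((1\pm\eps)y_t)$. It satisfies
\[
\vartheta_t=\nu\Big(\sin^2\vartheta+\frac{\cos^2\vartheta}{1\pm\eps}\Big)=\nu+O(\nu\eps).
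\]
Since $\int_{J_0}\eps\,dt\le C$, we obtain $N_n=\nu L/\pi+O(1)$, uniformly down to $\nu=0$. Summing over $n$ and using Lemma \ref{Lsquares} completes the proof.
\end{proof}

\subsection{The remaining regimes}

\begin{proof}[Proof of Theorem \ref{TC}(ii) and (iii)]
By Proposition \ref{PLi} we may assume $R\ge\frac12$. All constants in this proof are absolute. Put
\[
\ell=\log(2+1/\be),\qquad M=\int_\R w^2dt=\frac{r^2}{2\pi}\int_{\R^2}(1-n_3^2)\,dx .
\]

\textit{Step 1. Lower-order terms.}
Let $\rho_0=KR/\be$ with a large constant $K$. For $\rho\ge\rho_0$, \eqref{wbound} gives $f\le C/K$ and $2rq=2w/\rho^2\le C\be^2/K^2$. By \eqref{ode}, $f''\ge\be^2f$ there, and so $f\le f(\rho_0)e^{-\be(\rho-\rho_0)}$. For $\rho\le\rho_0$ we use $f\le\min\{\pi,CR^2/(r\rho)\}$. These two bounds give
\begin{equation}\label{wint}
\int_\R w\mu\,dt=r\int_0^\infty f\,d\rho\le CR^2\ell,\qquad \int_{\rho\ge2\rho_0}w^2dt\le C .
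\end{equation}
In particular, $M\le CR^4\ell$.

Let $Q=P^2+Cw\mu+\rho^2m\,\mathbf 1_{\{\rho\le2\rho_0\}}$. By \eqref{G} and \eqref{wbound}, $G_j\ge c^2-Q$ everywhere, and $G_j\le c^2+Q$ for $\rho\le2\rho_0$. Since $m\le U+\frac12s^2+2\be^2$, Lemma \ref{Lenergy} and \eqref{wint} yield
\[
\int_\R Q\,dt\le D_1+CR^2\ell+V+\frac M{2r^2}+4\be^2\rho_0^2\le CR^2\ell .
\]
With $\phi_\pm=(a\pm b)/\sqrt2$, we have
\begin{equation}\label{below}
\cH_n\ge\int\big[|\phi_t|^2+((n-1)^2-Q)|\phi|^2-2nw\phi_+^2\big]dt .
\end{equation}
If $\phi_-=0$ and $\phi$ is supported in $\{\rho\le2\rho_0\}$, then also
\begin{equation}\label{above}
\cH_n\le\int\big[|\phi_t|^2+((n+1)^2+Q-2nw)\phi_+^2\big]dt .
\end{equation}

\textit{Step 2. Reduction to a scalar problem.}
Let $\mathsf N(y)$ be the index of $-\partial_t^2+y$ on $\R$, and let $\mathsf N_D(y)$ be its Dirichlet index on $\{\rho<2\rho_0\}$. The index of a sum of forms is at most the sum of their indices. Moreover, the Birman--Schwinger principle \cite[Section XIII.3]{RS} gives
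\[
\mathsf N(j^2-y)\le\frac1{2j}\int_\R y\,dt\qquad(j>0,\ y\ge0).
\]
Applied to \eqref{below}, this bound shows that $N_n\le CR^2\ell$ for every $n\ge2$. By Lemma \ref{Lsquares} and \eqref{wbound}, only $n\le CR^2$ can contribute. This proves (iii).

Now let $R$ be large, $0<\eps\le\frac14$ and $n\ge1/\eps$. In \eqref{below} and \eqref{above}, separate off the form $\int[\eps(|\phi_t|^2+n^2|\phi|^2)-Q|\phi|^2]dt$. Its index is at most $CR^2\ell/(\eps n)$. We obtain
\[
\mathsf N_D\Big(n^2-\frac{2nw}{1+4\eps}\Big)-\frac{CR^2\ell}{\eps n}\le N_n\le\mathsf N\Big(n^2-\frac{2nw}{1-3\eps}\Big)+\frac{CR^2\ell}{\eps n}.
\]
Like $N_n$, the two scalar indices are at most $CR^2\ell$ for every $n\ge1$, and they vanish for $n>CR^2$. So summing over $n$ produces a total error $O(\eps^{-1}R^2\ell\log R)$, including the modes $n<1/\eps$.

\textit{Step 3. Bracketing.}
Put $\tau=t+\om$, so that $d\tau=\mu\,dt$ and $|\partial_\tau\log w|=|\mu^{-1}-c|\le2$. Cut the line into intervals $J_i$ of $\tau$-length $\eps$, with one endpoint at $\rho=2\rho_0$. Each has $t$-length $|J_i|\le\eps$. On $J_i$ we have $w=(1+O(\eps))w_i$ for a constant $w_i$.

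For a constant $y>0$, the Dirichlet and Neumann indices of $-\partial_t^2+n^2-2ny$ on $J_i$ vanish when $n\ge2y$. Their sums over $n\ge1$ are both
\[
\sum_{1\le n<2y}\Big(\frac{|J_i|}\pi\sqrt{2ny-n^2}+O(1)\Big)=\frac12|J_i|y^2+O(y).
\]
By \eqref{wint}, $\sum_iw_i\le C\eps^{-1}R^2\ell$, and the part of $M$ beyond $2\rho_0$ is bounded. Dirichlet--Neumann bracketing therefore gives
\begin{equation}\label{weyl}
\ind(r,\be)=(1+O(\eps))M+O(\eps^{-1}R^2\ell\log R).
\end{equation}

\textit{Step 4. Size of the main term.}
For large $R$, Lemma \ref{Lenergy} gives $R^2\le V=\int wsP\,dt\le(MD_1)^{1/2}$ and $D_1\le CR$. Hence $M\ge C^{-1}R^3$.

If $\be\ge R^{-2}$, then $\ell\le C\log R$. If $\be<R^{-2}$, then Lemma \ref{Lbarrier} and \eqref{formulas} give $w\ge C^{-1}r^2$ for $2r\le\rho\le1/\be$, and so $M\ge C^{-1}R^4\ell$. In both cases $R^2\ell\le CMR^{-1}\log R$. Taking $\eps=R^{-1/2}\log R$ in \eqref{weyl} proves (ii).
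\end{proof}

\section{Appendix}

\subsection{Linear estimates}

\begin{lem}\label{Llin}
Let $r\in I$, $0<\be\le\frac14$ and $2\le\gamma\le3$. Let $\vph$ be a $C^2$ function on $\{z\le1\}$ with $|\vph|+|\vph_t|\le1$. The following statements hold with constants independent of $\be$.
\begin{itemize}
\item[(i)] Suppose $|\vph|\le z^\gamma$ and $|\vph_{tt}-B\vph_t|\le\ka z^\gamma$, where $|B(t)|\le C$, and $B(t)\le-1$ for $t\le-1$. Then $|\vph_t|\le C\ka z^\gamma$.
\item[(ii)] Suppose $\gamma(\gamma-2)<8\min_Ir^2$ and $|\cL\vph|\le\ka z^\gamma$. Then $|\vph|\le Cz^\gamma$ and $|\vph_t|\le C\ka z^\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Every unit interval contains a point where $|\vph_t|\le Cz^\gamma$. Gronwall's inequality extends this bound to the whole interval, which settles $t\ge-1$. For $t\le-1$, integrate the first-order equation for $\vph_t$ from $-\infty$:
\[
|\vph_t(t)|\le C\be^\gamma\int_{-\infty}^te^{t'-t}e^{2t'}dt'\le C\ka z^\gamma .
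\]

(ii) For $K\ge1$, put $\Phi=\be^\gamma(K+e^{2t})^{\gamma/2}$ and $x=e^{2t}/(K+e^{2t})$. Then $x\le\ka$ and $x(1-\ka)\le\ka/K$. Hence, for a large fixed $K$,
\[
\frac{\cL\Phi}\Phi=8r^2\ka-\gamma(\gamma-2)x^2-4\gamma x(1-\ka)\ge C^{-1}\ka .
\]
For large $C$, the functions $y=C\Phi\pm\vph$ therefore satisfy $\cL y\ge0$, and $y\ge0$ at $z=1$. Test this inequality against the negative part of $y$, with weight $\sech^2t$. In this weight $\cL$ is symmetric and positive, and the boundary term at $-\infty$ vanishes. It follows that $y\ge0$, so $|\vph|\le Cz^\gamma$. The bound on $\vph_t$ follows from (i) with $B=2\tanh t$.
\end{proof}

\end{document}
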